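\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\AR}[1]{A_{#1}^{\mathcal R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Extrapolation from one weight]{Extrapolation from one weight and characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 46E30}
\keywords{Extrapolation, Lorentz spaces, restricted weak-type, weights}

\begin{document}

\begin{abstract}
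We show that the multi-variable mixed and restricted weak-type extrapolation theorem of Roure-Perdices needs its hypothesis only for tuples of weights generated by one set and one function. For equal exponents, this means one weight instead of $m$. The conclusion holds for the full classes $A_q^{\mathcal R}$, with Lorentz exponents that we prove to be optimal.

For a multi-sub-linear operator $T$, nothing is lost and no atomicity assumption is needed. A one-weight bound for characteristic functions, at a single diagonal exponent, gives
$$
T:L^{q_1,1}(w_1)\times\dots\times L^{q_m,1}(w_m)\longrightarrow L^{q,\infty}(w_1^{q/q_1}\cdots w_m^{q/q_m})
$$
for all $1\le q_i<\infty$ and all $w_i\in A_{q_i}^{\mathcal R}$. In particular, a sub-linear operator of restricted weak type $(1,1)$ for all $A_1$ weights, with controlled constants, is of weak type $(1,1)$.
\end{abstract}

\maketitle
\tableofcontents

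\section{Introduction}

Rubio de Francia's theorem \cite{RdF} turns a bound on $L^p(v)$, for one exponent $p$ and all $v\in A_p$, into bounds on $L^q(w)$ for all $1<q<\infty$ and $w\in A_q$. Grafakos and Martell \cite{GM} extended it to operators of $m$ variables. Neither result reaches $q=1$. Carro, Grafakos, and Soria \cite{CGS} discovered that this endpoint can be reached from a restricted weak-type bound for the weights $u(Mh)^{1-p}$, $u\in A_1$. These form a subclass $\widehat A_p$ of the class $\AR p$ of \cite{CHK,KT}. The upward counterparts are due to Carro and Soria \cite{CS}, and to Baena-Miret and Carro \cite{BC}.

The multi-variable version of this theory is due to Roure-Perdices \cite[Theorem 6.1]{RP}. Write $\frac1p=\sum_i\frac1{p_i}$ and $\nu_{\vec v}=\prod_iv_i^{p/p_i}$, and define $q$ and $\nu_{\vec w}$ likewise from $q_i$ and $w_i$. Suppose that
\begin{equation}\label{introh}
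T:\prod_{i\le\ell}L^{p_i,1}(v_i)\times\prod_{i>\ell}L^{p_i}(v_i)\longrightarrow L^{p,\infty}(\nu_{\vec v})
\end{equation}
for all $v_i\in\widehat A_{p_i,\infty}$, $i\le\ell$, and $v_i\in A_{p_i}$, $i>\ell$, with constants depending increasingly on those of the weights (see Section~\ref{s2} for the definitions). His theorem gives
\begin{equation}\label{introc}
T:L^{q_1,s_1}(w_1)\times\dots\times L^{q_m,s_m}(w_m)\longrightarrow L^{q,\infty}(\nu_{\vec w}),
\end{equation}
where $q_i\ge1$, $w_i\in\widehat A_{q_i,\infty}$, $s_i=\min\{1,q_i/p_i\}$ for $i\le\ell$, and $q_i>1$, $w_i\in A_{q_i}$, $s_i=\min\{p_i,q_i\}$ for $i>\ell$. If $T$ is multi-sub-linear and $\ell=m$, he can take $s_i=1$, provided that $q>1$ or that $T$ is $(\varepsilon,\delta)$-atomic approximable \cite[Theorem 7.1]{RP}. Li, Luque, and Ombrosi \cite{LLO} later descended to $q_1=\dots=q_m=1$ for the genuinely multi-linear classes, under a correspondingly stronger hypothesis and again with $s_i=1/p_i$.

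All these multi-variable results assume a bound for $m$ different weights. From a bound with $v_1=\dots=v_m$, the schemes in \cite{GM}, \cite{BCLS}, and \cite[Theorem 6.5]{RP} produce only one-weight bounds, along certain curves of exponents. The distinction matters, because H\"older's inequality for Lorentz spaces is freely available only with one weight. For product-type operators, the passage to several weights was carried out by Carro and Ombrosi \cite{CO}.

Our first result, Theorem~\ref{main}, weakens the hypothesis and strengthens the conclusion of \cite[Theorem 6.1]{RP}. It suffices to assume \eqref{introh} for the weights
$$
v_i=(M\chi_E)^\theta(Mh)^{1-p_i}\quad(i\le\ell),\qquad v_i=(M\chi_E)^\theta(Mh)^{\theta(1-p_i)}\quad(i>\ell),
$$
with \emph{the same} $E$, $h$, and $0<\theta<1$ in all variables. Then \eqref{introc} holds whenever each variable falls under one of the following lines:
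$$
\begin{array}{lll}
i\le\ell, & w_i\in\AR{q_i}, & 1/s_i=2-1/p_i;\\[2pt]
i\le\ell, & w_i\in\widehat A_{q_i,\infty}, & 1/s_i=1+(1/q_i-1/p_i)_+;\\[2pt]
q_i>1, & w_i\in A_{q_i}, & s_i=q_i.
\end{array}
$$
The first line reaches the full class $\AR{q_i}$. The second improves on $q_i/p_i$ whenever $q_i<p_i$, and the third improves on $p_i$ whenever $q_i>p_i$. The exponents in the first two lines are optimal, even under the full hypothesis \eqref{introh}. So is the third, as soon as some variable falls under one of the first two. If all variables fall under the third line, we obtain the strong type. The operator plays no role here, and we work with tuples of functions.

Our second result, Theorem~\ref{mainop}, removes the loss altogether for multi-sub-linear operators. Here is a special case. Suppose that for some $1\le p_0<\infty$, every $v\in\widehat A_{p_0}$, and all sets $G_i$ of finite measure,
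\begin{equation}\label{introone}
\|T(\chi_{G_1},\dots,\chi_{G_m})\|_{L^{p_0/m,\infty}(v)}\le\varphi(\|v\|_{\widehat A_{p_0}})\prod_{i=1}^mv(G_i)^{1/p_0},
\end{equation}
with $\varphi$ increasing. Then \eqref{introc} holds with $s_1=\dots=s_m=1$, for all $1\le q_i<\infty$ and all $w_i\in\AR{q_i}$. This includes the weak type $(1,\dots,1,\frac1m)$ with $m$ different $A_1$ weights.

Even for $m=1$, this shows that the atomicity assumption in \cite{CGS,BC} is superfluous for sub-linear operators. There is no conflict with the known counterexamples. The operator of Hagelstein and Jones \cite{HJ} concerns a single measure. Assani's operator $\sup_{\lambda>0}\lambda|\{y:|f(x+y)|>\lambda|y|\}|$ (see \cite{CGS} and \cite[Remark 4.4]{LLO}) is sub-additive only up to a constant.

We also treat one-weight hypotheses with unequal exponents, and find the exact range of their consequences (Corollary~\ref{oneweight}). We do not seek sharp dependence on the weight constants, and we do not treat the genuinely multi-linear classes.

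The proofs rest on two ideas. The first, Lemma~\ref{select}, finds inside any set a subset on which all the weights are nearly constant and near which the functions carry little mass. On that subset one weight can stand for all of them. Its proof uses level sets and principal cubes, in the tradition of the Sawyer-type inequalities of \cite{Saw,CMP,PR}, which it replaces. The second, Lemma~\ref{average}, writes a function as an average of multiples of characteristic functions with controlled maximal functions. Replacing a function by a characteristic function with the same integral over small cubes goes back to Moon \cite{Moon}, and is also used in \cite{Ant,Car}. We do it on Whitney cubes and then average, so that no regularity of $T$ is required. The use of $(Mh)^{1-p}$ to lower exponents comes from \cite{CGS}.

\section{Preliminaries}\label{s2}

\subsection{Notation and conventions}
We work on $\R^n$ and identify functions that agree a.e. The mean of $f$ over a cube $Q$ is $f_Q$, and $M$ is the Hardy--Littlewood maximal operator over cubes. The letter $E$ always denotes a set with $0<|E|<\infty$, and we put
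$$
\av{f}{E,\theta}:=\frac1{|E|}\int_{\R^n}|f|\,(M\chi_E)^\theta,\qquad 0<\theta<1 .
$$
Estimates are assumed or asserted only when all the factors on their right-hand side are finite. Implicit constants may depend on $n$, $m$, the exponents, and upper bounds for the constants of the weights, but never on functions or sets.

Simple functions are finite linear combinations of characteristic functions of sets of finite measure. An operator $T$ from $m$-tuples of simple functions to a.e.\ finite measurable functions is \emph{multi-sub-linear} if $|T|$ is sub-additive and absolutely homogeneous in each variable.

\subsection{Lorentz spaces and weights}
Lorentz quasi-norms are normalized as in \cite{RP}. In particular, $\|f\|_{L^{p,1}(w)}=p\int_0^\infty w(\{|f|>t\})^{1/p}dt$. For $0<q,s<\infty$,
\begin{equation}\label{discrete}
\|f\|_{L^{q,s}(w)}\eqsim\big\|\big(2^kw(G_k)^{1/q}\big)_{k\in\mathbb Z}\big\|_{\ell^s},\qquad G_k=G_k(f):=\{2^k<|f|\le2^{k+1}\}.
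\end{equation}

Let $b\ge1$. A weight $w$ is in $\AR b$ if
$$
\|w\|_{\AR b}:=\sup_Q\sup_{G\subseteq Q}\frac{|G|}{|Q|}\Big(\frac{w(Q)}{w(G)}\Big)^{1/b}<\infty .
$$
It is in $\widehat A_{b,\infty}$ if
\begin{equation}\label{hat}
w=u_0\prod_{j=1}^N(Mh_j)^{\xi_j(1-b)},\qquad u_0\in A_1,\quad\xi_j>0,\quad\sum_j\xi_j=1,
\end{equation}
and $\|w\|_{\widehat A_{b,\infty}}$ is the infimum of $N[u_0]_{A_1}^{1/b}$ over these representations. Requiring $N=1$ defines $\widehat A_b$. We have $A_b\subseteq\widehat A_b\subseteq\widehat A_{b,\infty}\subseteq\AR b\subseteq A_\infty$, with control of the constants \cite[Theorem 3.4]{RP}. For $b=1$ the first four classes coincide, and we then take $N=1$ and $h_1=1$.

We use the following classical facts (see \cite{FS,Gra,LN}), all with control of the constants.
\begin{enumerate}
\item[(F1)] $|E\cap\{Mh>t\}|\le c_nt^{-1}\int|h|\,M\chi_E$.
\item[(F2)] If $0<Mh<\infty$ a.e., then $[(Mh)^\theta]_{A_1}\le c_n/(1-\theta)$ and $\|\log Mh\|_{BMO}\le c_n$.
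\item[(F3)] If $w\in A_\infty$, then $\log w\in BMO$, and $((w^\varrho)_Q)^{1/\varrho}\lesssim w_Q$ for some $\varrho>1$. For $G\subseteq Q$, each of $|G|/|Q|$ and $w(G)/w(Q)$ is at most a constant times a positive power of the other. If $w\in A_1$, then $w^\varrho\in A_1$. If $w\in A_b$ with $b>1$, then $w\in A_{b_0}$ for some $1<b_0<b$, and $we^\beta\in A_b$ whenever $\|\beta\|_{BMO}$ is small. If all $w_i\in A_\infty$, then $\nu_{\vec w}\in A_\infty$ and $\nu_{\vec w}(Q)^{1/q}\eqsim\prod_iw_i(Q)^{1/q_i}$.
\item[(F4)] There are $3^n$ dyadic grids $\mathcal D$ such that $Mf\le6^n\max_{\mathcal D}M^{\mathcal D}f$.
\item[(F5)] Let $\mu_Q(h):=\sup_{P\supseteq Q}|h|_P$, the supremum being over cubes, so that $\mu_Q(h)\le Mh$ on $Q$. Then $|Q\cap\{Mh>t\}|\le c_n\mu_Q(h)|Q|/t$.
\end{enumerate}

The sets $\Omega_j(E):=\{2^{-j-1}<M\chi_E\le2^{-j}\}$, $j\ge0$, partition $\R^n$. Taking maximal cubes in each grid of (F4), we cover $\Omega_j(E)$ by a family $\mathcal Q_j(E)$ of cubes with overlap at most $3^n$ and
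\begin{equation}\label{cover}
|E\cap Q|\gtrsim2^{-j}|Q|\quad\text{for }Q\in\mathcal Q_j(E),\qquad\sum_{Q\in\mathcal Q_j(E)}|Q|\lesssim2^j|E|.
\end{equation}

\subsection{Test weights}
Fix $0\le\ell\le m$ and $1\le r_i\le p_i<\infty$, and put $a_i=p_i/r_i$. The setting of the introduction is $r_i=1$; general $r_i$ are needed for Corollary~\ref{oneweight}.

\begin{definition}
Given $0<\theta<1$, a set $E$, and $h\ge1$ with $Mh<\infty$ a.e., the \emph{test weights} are
\begin{equation}\label{test}
v_i=(M\chi_E)^\theta(Mh)^{1-a_i}\quad(i\le\ell),\qquad v_i=(M\chi_E)^\theta(Mh)^{\theta(1-a_i)}\quad(i>\ell).
\end{equation}
\end{definition}

By (F2), $v_i\in\widehat A_{a_i}$ for $i\le\ell$ and $v_i\in A_{a_i}$ for $i>\ell$, with constants bounded in terms of $\theta$. Note that $v_i$ decreases when $\theta$ or $h$ increases.

\begin{definition}\label{cases}
Let $r_i\le q_i<\infty$ and $b_i=q_i/r_i$. We call $(q_i,s_i,w_i)$ a \emph{target} in each of the following cases:
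\begin{enumerate}
\item[(a)] $i\le\ell$, $w_i\in\AR{b_i}$, and $\frac1{s_i}=1+\frac1{r_i}-\frac1{p_i}$;
\item[(b)] $i\le\ell$, $w_i\in\widehat A_{b_i,\infty}$, and $\frac1{s_i}=1+\big(\frac1{q_i}-\frac1{p_i}\big)_+$;
\item[(c)] $b_i>1$, $w_i\in A_{b_i}$, and $s_i=q_i$.
\end{enumerate}
In cases (a) and (c), let $\mathcal B(w_i)=\{\log w_i\}$. In case (b), fix a nearly optimal representation \eqref{hat} and let $\mathcal B(w_i)=\{\log u_0,\log Mh_1,\dots,\log Mh_N\}$.
\end{definition}

\section{Technical results}

\subsection{Selection of a level set}
The following lemma lets us pass from one weight to several.

\begin{lemma}\label{select}
Let $W\in A_\infty$, $0<\varepsilon\le1$, and let $\beta=(\beta_1,\dots,\beta_d)$ have real components in $BMO$. Let $F$ be bounded with $|F|>0$, and let $\phi\ge0$ with $\int\phi\le1$. Then there is a set $E\subseteq F$ of positive measure on which each $\beta_j$ varies by at most $1$, and such that
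$$
\int\phi\,(M\chi_E)^\varepsilon\le C\,\frac{W(E)}{W(F)} .
$$
The constant $C$ depends only on $n,d,\varepsilon$, and bounds for $[W]_{A_\infty}$ and $\|\beta\|_{BMO}$.
\end{lemma}

\begin{proof}
Normalize $W(F)=1$ and put $\kappa=2\cdot3^n$. Remove from $F$ all the cubes $Q$ in the grids of (F4) with $\int_Q\phi>\kappa W(Q)$. The remaining set $F'$ has $W(F')\ge\frac12$. For $t\in\mathbb Z^d$, let $E_t=F'\cap\{\beta\in t+[0,1)^d\}$. Since $\sum_tW(E_t)\ge\frac12$, one of these sets will do if we prove that, for each grid $\mathcal D$,
\begin{equation}\label{sumt}
\sum_t\int\phi\,(M^{\mathcal D}\chi_{E_t})^\varepsilon\lesssim1 .
\end{equation}

The ratio $|E_t\cap Q|/|Q|$ is bounded by the John--Nirenberg inequality and also by (F3). The geometric mean of the two bounds gives, for some $\delta>0$,
\begin{equation}\label{twobounds}
\Big(\frac{|E_t\cap Q|}{|Q|}\Big)^\varepsilon\lesssim\Big(\frac{W(F'\cap Q)}{W(Q)}\Big)^\delta e^{-\delta|t-\beta_Q|}.
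\end{equation}

For $k\ge1$, let $\mathcal S_{k,0}$ consist of the maximal $S\in\mathcal D$ with $W(F'\cap S)>2^{-k}W(S)$. Let $\mathcal S_{k,l+1}$ consist, for each $S\in\mathcal S_{k,l}$, of the maximal dyadic $Q\subset S$ with $|\beta_Q-\beta_S|>\Lambda$. These cubes fill at most a proportion $\|\beta\|_{BMO}/\Lambda$ of $S$. By (F3), we can fix $\Lambda$ so that they fill at most half of $S$ in $W$-measure. Thus each $\mathcal S_{k,l}$ is a disjoint family with $\sum_{S\in\mathcal S_{k,l}}W(S)\le2^{k-l}$. Let $\mathcal S'_{k,l}$ be the subfamily of cubes that meet $F'$. By the definition of $F'$,
\begin{equation}\label{massS}
\sum_{S\in\mathcal S'_{k,l}}\int_S\phi\le\min\{1,\kappa2^{k-l}\}.
\end{equation}

Let $Q\in\mathcal D$ with $|E_t\cap Q|>0$, and choose $k$ with $2^{-k}<W(F'\cap Q)/W(Q)\le2^{1-k}$. The smallest $S\in\bigcup_l\mathcal S_{k,l}$ containing $Q$ meets $F'$ and satisfies $|\beta_Q-\beta_S|\le\Lambda$. Hence \eqref{twobounds} gives
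$$
(M^{\mathcal D}\chi_{E_t})^\varepsilon\lesssim\sum_{k\ge1}2^{-k\delta}\sum_{l\ge0}\sum_{S\in\mathcal S'_{k,l}}e^{-\delta|t-\beta_S|}\chi_S .
$$
Sum in $t$, integrate against $\phi$, and use \eqref{massS}. The left-hand side of \eqref{sumt} is then at most a constant times $\sum_k2^{-k\delta}k<\infty$.
\end{proof}

\subsection{Higher integrability}
The next lemma upgrades a bound for an essential infimum to a bound for all moments.

\begin{lemma}\label{moments}
Let $R_i\ge1$ and $\psi_i\ge0$. Suppose that for all $0<\theta<1$ and all $E$,
\begin{equation}\label{dom}
\essinf_E|g|\le K'(\theta)\prod_{i=1}^m\av{\psi_i}{E,\theta}^{1/R_i}.
\end{equation}
Given $0<\theta_0<1$ and $0<P<\infty$, there is $\theta<1$, depending only on $\theta_0$, $P$, and the $R_i$, such that whenever all $\av{\psi_i}{E,\theta_0}$ are positive and finite,
$$
\Big(\frac1{|E|}\int_EB^P\Big)^{1/P}\lesssim K'(\theta),\qquad B:=|g|\prod_{i=1}^m\big(M\psi_i+\av{\psi_i}{E,\theta_0}\big)^{-1/R_i}.
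$$
\end{lemma}

\begin{proof}
Put $\frac1R=\sum_i\frac1{R_i}$ and $A_i=\av{\psi_i}{E,\theta_0}$. Fix $0<\gamma<1$ with $R/\gamma>P$, and $\theta$ with $1-\gamma+\gamma\theta_0<\theta<1$. For $\lambda>0$ and integers $j_i\ge0$, let
$$
D=\{x\in E:\ B>\lambda,\ \ 2^{j_i}\le1+M\psi_i/A_i<2^{j_i+1}\text{ for all }i\},
$$
and suppose that $|D|>0$. The cubes of $\mathcal Q_l(D)$ meet $D$, so the mean of $\psi_i$ over each of them is at most $2^{j_i+1}A_i$. Also, $M\chi_E\ge M\chi_D>2^{-l-1}$ on $\Omega_l(D)$. By \eqref{cover},
$$
\int_{\Omega_l(D)}\psi_i\lesssim A_i\min\{2^{j_i+l}|D|,\,2^{l\theta_0}|E|\}\le A_i\,2^{j_i(1-\gamma)}2^{l(1-\gamma+\gamma\theta_0)}|D|^{1-\gamma}|E|^\gamma .
$$
Summing against $2^{-l\theta}$, we get $\av{\psi_i}{D,\theta}\lesssim A_i2^{j_i(1-\gamma)}(|E|/|D|)^\gamma$. On the other hand, $|g|>\lambda\prod_i(2^{j_i}A_i)^{1/R_i}$ on $D$. So \eqref{dom}, applied to $D$, yields
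$$
|D|\lesssim|E|\Big(\frac{K'(\theta)}\lambda\Big)^{R/\gamma}\prod_i2^{-j_iR/R_i}.
$$
By (F1), $M\psi_i<\infty$ a.e.\ on $E$. Summing in the $j_i$, we obtain $|E\cap\{B>\lambda\}|\lesssim|E|(K'(\theta)/\lambda)^{R/\gamma}$, which suffices because $R/\gamma>P$.
\end{proof}

\subsection{Averages of characteristic functions}
The case $R=1$ of the next lemma replaces the atomicity assumption.

\begin{lemma}\label{average}
Let $R\ge1$ and $\tau>1$, with $\tau<R$ if $R>1$. Let $f\ne0$ be a simple function with values in $\{0,1,2,\dots\}$, and put $A=|E|^{-1/R}\|f\|_{L^{R,1}((M\chi_E)^{\theta_0})}$, where $0<\theta_0<1$. Then $f$ is a finite sum $\sum_kc_k\phi_k$, where $c_k>0$, $\sum_kc_k\le3$, each $\phi_k\neq0$ is a positive multiple of a characteristic function, and
\begin{equation}\label{eqaverage}
\sum_kc_k\big(M(\phi_k^R)+\av{\phi_k^R}{E,\theta_0}\big)^{\tau/R}\lesssim A^\tau
\end{equation}
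on $E$, outside a set of measure at most $|E|/(4m)$.
\end{lemma}

\begin{proof}
Abbreviate $\av{\cdot}{}=\av{\cdot}{E,\theta_0}$, and let $L=\|f\|_\infty$. Terms that vanish a.e.\ are discarded.

Suppose that $R>1$. For $1\le k\le L$, take $c_k=\av{\chi_{\{f\ge k\}}}{}^{1/R}/A$ and $\phi_k=\chi_{\{f\ge k\}}/c_k$. Then $\sum_kc_k=1/R$ and $\av{\phi_k^R}{}=A^R$. By (F1) and $\tau/R<1$, the mean of $M(\phi_k^R)^{\tau/R}$ over $E$ is $\lesssim A^\tau$. Chebyshev's inequality gives \eqref{eqaverage}.

Suppose that $R=1$, so that $A=\av f{}$. By (F1), we can fix $\Lambda\eqsim1$ so that $\Omega=\{Mf>\Lambda A\}$ has $|E\cap\Omega|\le|E|/(4m)$. Since $f\le\Lambda A$ outside $\Omega$,
$$
f\chi_{\Omega^c}=\sum_{1\le k\le\Lambda A}\frac1{\Lambda A}\cdot\Lambda A\,\chi_{\{f\ge k\}\setminus\Omega}.
$$

The set $\Omega$ is open and of finite measure. Let $Q_j$ be its Whitney cubes, with $\operatorname{diam}Q_j\le\operatorname{dist}(Q_j,\Omega^c)$. For $1\le k\le L$, split $Q_j\cap\{f=k\}$ into $L$ sets $Z_{j,k,l}$ of equal measure, indexed by $l\in\mathbb Z/L\mathbb Z$. Put
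$$
Z_l=\bigcup_j\bigcup_{k=1}^L\big(Z_{j,k,l+1}\cup\dots\cup Z_{j,k,l+k}\big).
$$
Almost every point of $\Omega\cap\{f=k\}$ lies in exactly $k$ of the sets $Z_l$, so
$$
f\chi_\Omega=\sum_l\frac1L\cdot L\chi_{Z_l},\qquad\text{and}\qquad\int_{Q_j}L\chi_{Z_l}=\int_{Q_j}f\quad\text{for all }j,l .
$$
If a cube $Q$ contains a point outside $\Omega$, every $Q_j$ that meets $Q$ lies in $3Q$. Hence $\int_QL\chi_{Z_l}\le\int_{3Q}f\le3^n\Lambda A|Q|$.

We have now written $f=\sum_kc_k'\phi_k'$, with $\sum_kc'_k\le2$ and $M\phi_k'\lesssim A$ outside $\Omega$. By linearity, $\sum_kc_k'\av{\phi_k'}{}=A$. Set
$$
c_k=c_k'\big(1+\av{\phi_k'}{}/A\big),\qquad\phi_k=\phi_k'\big/\big(1+\av{\phi_k'}{}/A\big).
$$
Then $\sum_kc_k\le3$, $\av{\phi_k}{}\le A$, and $M\phi_k\lesssim A$ outside $\Omega$. This gives \eqref{eqaverage}.
\end{proof}

\section{One-variable estimates}

In this section we compare the test weights with a target weight that is nearly constant on $E$.

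\begin{lemma}\label{sets}
Let $w\in\AR b$, $b\ge1$. There are $\theta,\varepsilon\in(0,1)$ such that if $w\ge1$ on $E$, then for every measurable $G$,
$$
\av{\chi_G}{E,\theta}\lesssim\Big(\frac1{|E|}\int_Gw\,(M\chi_E)^\varepsilon\Big)^{1/b}.
$$
\end{lemma}

\begin{proof}
Let $G^j=G\cap\Omega_j(E)$ and $Q\in\mathcal Q_j(E)$. By (F3) and \eqref{cover}, $w_Q\gtrsim(|E\cap Q|/|Q|)^{1/\varrho}\gtrsim2^{-j/\varrho}$. The $\AR b$ condition gives
$$
|G^j\cap Q|\lesssim2^{j/(\varrho b)}\,w(G^j\cap Q)^{1/b}|Q|^{1/b'}.
$$
By H\"older's inequality and \eqref{cover}, $|G^j|\lesssim2^{j\kappa}w(G^j)^{1/b}|E|^{1/b'}$, where $\kappa=\frac1{\varrho b}+\frac1{b'}<1$. Also, $w(G^j)\lesssim2^{j\varepsilon}\int_Gw(M\chi_E)^\varepsilon$. Choose $\varepsilon$ and $\theta$ with $\kappa+\varepsilon/b<\theta<1$, and sum against $2^{-j\theta}$.
\end{proof}

Call $h\ge1$ \emph{admissible} for $E$ if $|E\cap\{Mh>2\}|\le|E|/(2m)$. With $v_i$ as in \eqref{test}, define
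$$
S_i^\theta(f,E):=\inf\big\{|E|^{-1/p_i}\|f\|_{L^{p_i,1}(v_i)}:\ h\text{ admissible for }E\big\}.
$$
This quantity decreases as $\theta$ increases. If $p_i=r_i$, it equals $|E|^{-1/r_i}\|f\|_{L^{r_i,1}((M\chi_E)^\theta)}$.

\begin{proposition}\label{size}
Let $(q_i,s_i,w_i)$ be a target. There are $\theta,\varepsilon\in(0,1)$, depending only on $n$, the exponents, and a bound for the constant of $w_i$, such that if each function in $\mathcal B(w_i)$ varies by at most $1$ on $E$, then
$$
S_i^\theta(f,E)\lesssim w_i(E)^{-1/q_i}\|f\|_{L^{q_i,s_i}(w_i(M\chi_E)^\varepsilon)}.
$$
\end{proposition}

\begin{proof}
We drop the index $i$, and write $u=(M\chi_E)^\theta$ and $\widetilde w=w(M\chi_E)^\varepsilon$. The claim is unchanged if $w$ is multiplied by a constant, so we may assume that $w\eqsim1$ on $E$. With $G_k=G_k(f)$, put
$$
\alpha_k=2^k\big(\widetilde w(G_k)/|E|\big)^{1/q},\qquad\omega_k=\alpha_k^s/\|\alpha\|_{\ell^s}^s,
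$$
omitting those $k$ with $|G_k|=0$. We may assume that $0<\|\alpha\|_{\ell^s}<\infty$. By \eqref{discrete}, we must show that $S^\theta(f,E)\lesssim\|\alpha\|_{\ell^s}$. Note that $\sum_k\omega_k=1$ and $\sum_k\alpha_k\omega_k^{1-1/s}=\|\alpha\|_{\ell^s}$.

Suppose that $\eta_0,\eta_1\ge0$ satisfy $M\eta_0\le1$ on $E$ and $\int\eta_1u\lesssim|E|$. By (F1), $h=1+c(\eta_0+\eta_1)$ is admissible for a small $c\eqsim1$, and $Mh\gtrsim H:=\max\{1,M\eta_0,\eta_1\}$. Hence
\begin{equation}\label{sizesum}
S^\theta(f,E)\lesssim\sum_k2^k\Big(\frac1{|E|}\int_{G_k}u\,H^{1-a}\Big)^{1/p}\qquad\text{if }i\le\ell .
\end{equation}
For every $i$, the same holds with $H^{\theta(1-a)}$ in place of $H^{1-a}$.

\emph{Case (a).} Take $\theta,\varepsilon$ from Lemma~\ref{sets}, $\eta_0=0$, and $\eta_1=|E|\sum_k\omega_k\chi_{G_k}/u(G_k)$. The $k$th term of \eqref{sizesum} is at most
$$
2^k\big(u(G_k)/|E|\big)^{1/r}\omega_k^{1/p-1/r}\lesssim\alpha_k\omega_k^{1-1/s}.
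$$

\emph{Case (b).} Rescale the functions in \eqref{hat} so that $1\le u_0\le e$ and $\frac1{eN}\le Mh_j\le\frac1N$ on $E$. Let $\eta_0=\sum_j|h_j|$ and $H_0=\max\{1,M\eta_0\}$. Since $u_0^\varrho\in A_1$, we have $M\chi_E\le M(u_0^\varrho)\lesssim u_0^\varrho$. Choosing $\varepsilon$ with $\theta_0:=1/\varrho+\varepsilon<1$, we get
\begin{equation}\label{below}
(M\chi_E)^{\theta_0}H_0^{1-b}\lesssim\widetilde w .
\end{equation}

If $q\le p$, take $\theta=\theta_0$, $\lambda_k=(\omega_k|E|/\widetilde w(G_k))^{1/b}$, and $\eta_1=H_0^{1-b}\sum_k\lambda_k^b\chi_{G_k}$. Then $\int\eta_1u\lesssim|E|$ by \eqref{below}. On $G_k$ we have $\lambda_k=\eta_1^{1/b}H_0^{1/b'}\le H$. Since $b\le a$, it follows that
$$
uH^{1-a}\le uH_0^{1-b}\lambda_k^{b-a}\lesssim\widetilde w\,\lambda_k^{b-a}\quad\text{on }G_k .
$$
So the $k$th term of \eqref{sizesum} is $\lesssim\alpha_k\omega_k^{1/p-1/q}=\alpha_k\omega_k^{1-1/s}$.

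If $q>p$, take $\eta_1=0$, so that $H=H_0$. The cubes of $\mathcal Q_j(E)$ meet $E$ in positive measure, so (F5) and \eqref{cover} give $|\Omega_j(E)\cap\{H>t\}|\lesssim2^j|E|/t$ for all $t>0$. Splitting at $H=t$ and using \eqref{below},
$$
\int_{G_k\cap\Omega_j(E)}H^{1-a}\lesssim t^{b-a}2^{j\theta_0}\widetilde w(G_k)+t^{-a}2^j|E| .
$$
For $t^b=2^{j(1-\theta_0)}|E|/\widetilde w(G_k)$, this is $\lesssim2^{j\kappa}|E|(\widetilde w(G_k)/|E|)^{a/b}$, where $\kappa=1-(1-\theta_0)a/b<1$. Choose $\kappa<\theta<1$ and sum against $2^{-j\theta}$. The $k$th term of \eqref{sizesum} is $\lesssim\alpha_k$, as required since $s=1$.

\emph{Case (c).} By (F3), there is $0<\delta<1$ such that $w\in\AR{b/(1+\delta)}\subseteq\AR{b/(1-\delta)}$. Take $\theta,\varepsilon$ so that Lemma~\ref{sets} holds for both exponents and $(a-1)(1-\theta)<\delta$. Multiplying $f$ by a constant, assume that $\|f\|_{L^q(\widetilde w)}^q=|E|$. Then $\widetilde w(G_k)\le2^{-kq}|E|$, and Lemma~\ref{sets} gives
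$$
u(G_k)\lesssim2^{-kr-|k|r\delta}|E| .
$$
We can therefore take $\eta_0=0$ and $\eta_1=|f|^r$. With $H^{\theta(1-a)}$ in \eqref{sizesum}, the $p$th power of the $k$th term is $\lesssim2^{kr(a-1)(1-\theta)-|k|r\delta}$. Hence $S^\theta(f,E)\lesssim1\eqsim\|\alpha\|_{\ell^s}$.
\end{proof}

Apply Proposition~\ref{size} to the $A_1$ weight $(M\chi_E)^{\theta_0}$, which equals $1$ on $E$. Using case (c) with $q_i=R$, and case (a) with $q_i=r_i$, we find that for each $\theta_0<1$ and $R>r_i$ there is $\theta<1$, independent of $E$, with
\begin{equation}\label{sizeav}
S_i^\theta(f,E)\lesssim\av{|f|^R}{E,\theta_0}^{1/R},\qquad\text{and}\qquad S_i^\theta(\chi_G,E)\lesssim\av{\chi_G}{E,\theta_0}^{1/r_i}\quad\text{if }i\le\ell .
\end{equation}

\section{Multi-variable extrapolation}

\subsection{Main results}
We begin with tuples of functions. The function $V$ below comes at no cost, and puts the conclusion in the form of a Sawyer-type inequality. The choice $V=1$ is always allowed.

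\begin{theorem}\label{main}
Let $0\le\ell\le m$ and $1\le r_i\le p_i<\infty$. Let $f_1,\dots,f_m,g$ be measurable. Suppose that, for some $K:(0,1)\to(0,\infty)$ and all test weights \eqref{test},
\begin{equation}\label{hyp}
\|g\|_{L^{p,\infty}(\nu_{\vec v})}\le K(\theta)\prod_{i=1}^m\|f_i\|_{L^{p_i,1}(v_i)} .
\end{equation}
Then, for all targets $(q_i,s_i,w_i)$ and every $V>0$ with $W:=\nu_{\vec w}V^q\in A_\infty$,
\begin{equation}\label{concl}
\|g/V\|_{L^{q,\infty}(W)}\le CK(\theta)\prod_{i=1}^m\|f_i\|_{L^{q_i,s_i}(w_i)} .
\end{equation}
If all the targets are in case \textup{(c)}, then also $\|g\|_{L^q(\nu_{\vec w})}\le CK(\theta)\prod_i\|f_i\|_{L^{q_i}(w_i)}$. Here $C$ and $\theta$ depend only on $n$, $m$, the exponents, and upper bounds for the constants of $w_1,\dots,w_m$, and $W$.
\end{theorem}

\begin{proof}
\emph{Step 1: a local inequality.} We claim that for all $\theta$ and $E$,
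\begin{equation}\label{local}
\essinf_E|g|\lesssim K(\theta)\prod_{i=1}^mS_i^\theta(f_i,E).
\end{equation}
Let $h_1,\dots,h_m$ be admissible for $E$, and put $h=\sum_ih_i$. Then $Mh\le2m$ on at least half of $E$; in particular, $Mh<\infty$ a.e. On that half, the test weights built from $h$ are $\gtrsim1$, so the left-hand side of \eqref{hyp} is $\gtrsim|E|^{1/p}\essinf_E|g|$. The $i$th test weight built from $h$ is at most the one built from $h_i$. Taking infima proves \eqref{local}.

The rest of the proof uses only \eqref{local}. If some $f_i=0$, it gives $g=0$, so we exclude this case.

\emph{Step 2: the weak type.} Take $\theta,\varepsilon$ so that Proposition~\ref{size} holds for all $i$. Put $G_{i,k}=G_k(f_i)$ and $\alpha_{i,k}=2^kw_i(G_{i,k})^{1/q_i}$, and consider the probability densities
$$
\phi_i=\sum_k\frac{\alpha_{i,k}^{s_i}}{\sum_j\alpha_{i,j}^{s_i}}\cdot\frac{w_i\chi_{G_{i,k}}}{w_i(G_{i,k})}.
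$$
Since $s_i\le q_i$, \eqref{discrete} and Jensen's inequality give, for every $\zeta\ge0$,
\begin{equation}\label{jensen}
\|f_i\|_{L^{q_i,s_i}(w_i\zeta)}\lesssim\Big(\int\phi_i\zeta\Big)^{1/q_i}\|f_i\|_{L^{q_i,s_i}(w_i)} .
\end{equation}

Let $\lambda>0$, and let $F\subseteq\{|g|>\lambda V\}$ be bounded and of positive measure. Apply Lemma~\ref{select} with $\phi=\frac1m\sum_i\phi_i$, and with $\beta$ formed by $\log W$ and all the functions in $\mathcal B(w_1),\dots,\mathcal B(w_m)$. For the resulting set $E$, we combine \eqref{local}, Proposition~\ref{size}, and \eqref{jensen} with $\zeta=(M\chi_E)^\varepsilon$ to get
$$
\lambda\essinf_EV\lesssim K(\theta)\Big(\frac{W(E)}{W(F)}\Big)^{1/q}\prod_{i=1}^mw_i(E)^{-1/q_i}\|f_i\|_{L^{q_i,s_i}(w_i)} .
$$
On $E$, each of $W,w_1,\dots,w_m$ is comparable to its mean over $E$. Hence
$$
V=W^{1/q}\prod_iw_i^{-1/q_i}\eqsim W(E)^{1/q}\prod_iw_i(E)^{-1/q_i}\quad\text{on }E .
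$$
Therefore $\lambda W(F)^{1/q}\lesssim K(\theta)\prod_i\|f_i\|_{L^{q_i,s_i}(w_i)}$, which is \eqref{concl}.

\emph{Step 3: the strong type.} Choose $R_i>r_i$ such that $d_i:=q_i/R_i>1$ and $w_i\in A_{d_i}$, and put $\psi_i=|f_i|^{R_i}$. By \eqref{local} and \eqref{sizeav}, condition \eqref{dom} holds. Let $\beta$ be formed by the $2m$ functions $\log w_i$ and $\log M\psi_i$. Fix a cube $Q$, and let $E_t=Q\cap\{\beta\in t+[0,1)^{2m}\}$ for $t\in\mathbb Z^{2m}$, omitting null sets.

By (F3), for a small $\varepsilon>0$ the weights $w_{i,t}=w_ie^{-\varepsilon|\beta-t|}$ lie in $A_{d_i}$ uniformly in $t$. So there is $\theta_0<1$ such that $w_{i,t}^{1-d_i'}\in A_{\theta_0d_i'}$ uniformly, with $\theta_0d_i'>1$. H\"older's inequality and the boundedness of $M$ on $L^{\theta_0d_i'}(w_{i,t}^{1-d_i'})$ give
$$
\av{\psi_i}{E_t,\theta_0}\lesssim\frac1{|E_t|}\|\psi_i\|_{L^{d_i}(w_{i,t})}\Big(\int_{E_t}w_{i,t}^{1-d_i'}\Big)^{1/d_i'}\eqsim w_i(E_t)^{-1/d_i}\|\psi_i\|_{L^{d_i}(w_{i,t})} .
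$$
The functions $w_i$ and $M\psi_i$ are nearly constant on $E_t$. So Lemma~\ref{moments}, with $P=q$, yields for some $\theta$
$$
\int_{E_t}|g|^q\nu_{\vec w}\lesssim K(\theta)^q\prod_{i=1}^m\Big(\int_{E_t}(M\psi_i)^{d_i}w_i+\int_{\R^n}\psi_i^{d_i}w_{i,t}\Big)^{q/q_i}.
$$
Sum in $t$ by H\"older's inequality, using $\sum_tw_{i,t}\lesssim w_i$ and the boundedness of $M$ on $L^{d_i}(w_i)$. Then let $Q$ increase to $\R^n$.
\end{proof}

\begin{remark}
For $r_1=\dots=r_m=1$, the hypothesis of \cite[Theorem 6.1]{RP} implies \eqref{hyp}, by (F2). The exponents $s_i$ in cases (b) and (c) are at least as large as those obtained there, so Theorem~\ref{main} contains that result.
\end{remark}

For multi-sub-linear operators we can assume less and conclude more.

\begin{theorem}\label{mainop}
Let $T$ be multi-sub-linear. Suppose that \eqref{hyp} holds, with one function $K$, whenever $f_1,\dots,f_m$ are characteristic functions of sets of finite measure and $g=T(\vec f)$. Then the conclusions of Theorem~\ref{main} hold for all simple $f_1,\dots,f_m$ and $g=T(\vec f)$, with $s_i=1$ in cases \textup{(a)} and \textup{(b)}.
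\end{theorem}

\begin{proof}
In cases (a) and (b), put $R_i=r_i$. In case (c), choose $R_i>r_i$ with $q_i/R_i>1$ and $w_i\in A_{q_i/R_i}$. Let $\phi_1,\dots,\phi_m$ be positive multiples of characteristic functions. By \eqref{local}, \eqref{sizeav}, and homogeneity, \eqref{dom} holds for $\psi_i=\phi_i^{R_i}$ and $g=T(\vec\phi)$, with $K'$ independent of $\vec\phi$.

Now let $f_1,\dots,f_m$ be non-zero simple functions with values in $\{0,1,2,\dots\}$. Fix $E$ and $\theta_0$, and take $\tau>1$ smaller than every $R_i$ that exceeds $1$. Write $f_i=\sum_kc_{i,k}\phi_{i,k}$ as in Lemma~\ref{average}, and put
$$
Y_{i,k}=\big(M(\phi_{i,k}^{R_i})+\av{\phi_{i,k}^{R_i}}{E,\theta_0}\big)^{1/R_i},\qquad
B_{\vec k}=\frac{|T(\phi_{1,k_1},\dots,\phi_{m,k_m})|}{\prod_iY_{i,k_i}},\qquad c_{\vec k}=\prod_ic_{i,k_i}.
$$
By multi-sub-linearity and H\"older's inequality, on $E$ we have
$$
|T(\vec f)|\le\sum_{\vec k}c_{\vec k}B_{\vec k}\prod_iY_{i,k_i}\le\Big(\sum_{\vec k}c_{\vec k}B_{\vec k}^{\tau'}\Big)^{1/\tau'}\prod_{i=1}^m\Big(\sum_kc_{i,k}Y_{i,k}^\tau\Big)^{1/\tau}.
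$$
By Lemma~\ref{moments} with $P=\tau'$ and Chebyshev's inequality, the first factor is $\lesssim K'(\theta)$ on three quarters of $E$, for some $\theta$ depending on $\theta_0$ and the exponents. By \eqref{eqaverage}, the other factors are all controlled on three quarters of $E$. Hence
$$
\essinf_E|T(\vec f)|\lesssim K'(\theta)\prod_{i=1}^m|E|^{-1/R_i}\|f_i\|_{L^{R_i,1}((M\chi_E)^{\theta_0})} .
$$

This is \eqref{local} at $\theta_0$, with $\ell$ replaced by $m$ and both $p_i$ and $r_i$ replaced by $R_i$. For these parameters, Definition~\ref{cases} gives $s_i=1$ in cases (a) and (b), and $s_i=q_i$ in case (c). Steps 2 and 3 of the previous proof give the conclusions for $\vec f$.

By homogeneity, they hold for simple functions with non-negative rational values. If the coefficients of simple functions converge while their sets stay fixed, then $|T(\vec f)|$ converges a.e., by multi-sub-linearity. So Fatou's property extends the conclusions to non-negative simple functions. Finally, split each $f_i$ into the positive and negative parts of its real and imaginary parts.
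\end{proof}

Since all $s_i$ are finite, $T$ extends to the full Lorentz spaces by the usual density argument.

\subsection{A one-weight scheme}
The parameters $r_i$ can be chosen so that all the test weights coincide.

\begin{corollary}\label{oneweight}
Let $1\le p_i<\infty$, $p_0=\min_ip_i$, and $r_i=p_i/p_0$. Suppose that for some increasing $\varphi$ and every $v\in\widehat A_{p_0}$,
\begin{equation}\label{eqone}
\|g\|_{L^{p,\infty}(v)}\le\varphi(\|v\|_{\widehat A_{p_0}})\prod_{i=1}^m\|f_i\|_{L^{p_i,1}(v)} .
\end{equation}
Then the conclusions of Theorem~\ref{main} hold with $\ell=m$. If \eqref{eqone} is assumed only for $v\in A_{p_0}$, with constant $\varphi([v]_{A_{p_0}})$, they hold with $\ell=0$.

If $T$ is multi-sub-linear and $g=T(\vec f)$ satisfies \eqref{eqone} for all characteristic functions, then
$$
T:L^{q_1,1}(w_1)\times\dots\times L^{q_m,1}(w_m)\longrightarrow L^{q,\infty}(\nu_{\vec w})
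$$
for all $r_i\le q_i<\infty$ and $w_i\in\AR{q_i/r_i}$.
\end{corollary}

\begin{proof}
Here $a_i=p_0$ for all $i$. So $v_1=\dots=v_m$ in \eqref{test} when $\ell=m$ or $\ell=0$, and Theorems~\ref{main} and \ref{mainop} apply.
\end{proof}

For equal exponents we have $r_i=1$, and this is the statement made after \eqref{introone}. For unequal exponents, put $q_0=\min_iq_i$. We obtain a one-weight bound for all $w\in\AR{q_0}$ in the whole region $q_i/q_0\ge p_i/p_0$, $i=1,\dots,m$. This region contains the curves of \cite{GM} and \cite[Theorem 6.5]{RP}. By part (iii) of the next theorem, applied to power weights, it cannot be enlarged.

\section{Optimality of the exponents and the weights}

\begin{theorem}\label{sharp}
Fix $\ell$, the exponents $p_i,r_i,q_i$, and one case of Definition~\ref{cases} for each index. Let $V=1$.
\begin{enumerate}
\item[(i)] If $i$ is in case \textup{(a)} or \textup{(b)}, Theorem~\ref{main} fails for any larger $s_i$, and Theorem~\ref{mainop} fails for any $s_i>1$.
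\item[(ii)] If $i$ is in case \textup{(c)} and some other index is not, both theorems fail for any $s_i>q_i$.
\item[(iii)] There is an operator satisfying the hypotheses of both theorems with the following property. If it satisfies \eqref{concl} on characteristic functions, for some positive exponents $q_i$ and weights $w_i\in A_\infty$, then $q_i\ge r_i$ and $w_i\in\AR{q_i/r_i}$ for all $i$.
\end{enumerate}
When all $r_i=1$, the examples satisfy the full hypothesis of \cite[Theorem 6.1]{RP}.
\end{theorem}

In this section, $|x|$ is the maximum norm and $I=[-1,1]^n$. We first construct the weight needed for case (a).

\begin{lemma}\label{tree}
Let $b\ge1$ and $\delta>0$. For arbitrarily large $L$, there are disjoint cubes $J_1,\dots,J_L\subset I$ and a weight $w$ such that $|J_{k+1}|\le|J_k|/2$, $w(J_k)\le L^\delta|J_k|^b$, and
$$
\sum_kM\chi_{J_k}\lesssim1,\qquad\|w\|_{\AR b}\lesssim1,\qquad w\gtrsim1\ \text{ on }I\setminus\tfrac34I,
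$$
with constants depending only on $n,b,\delta$.
\end{lemma}

\begin{proof}
Fix an integer $B\ge2$ with $2^{b-1}\le B^\delta$. For $d\ge1$, put $L=B^d$ and $D=8BL$. Number the words $\alpha$ of length $k(\alpha)\le d$ in the letters $1,\dots,B$ in lexicographic order, $\iota(\alpha)=0,1,2,\dots$, with each word preceding its extensions. Write $\hat\alpha$ for the parent of $\alpha$, obtained by deleting its last letter. Define
$$
t_\alpha=D^{n\iota(\alpha)},\qquad\rho_\alpha=(2^{-k(\alpha)}/t_\alpha)^{1/n},\qquad x_\emptyset=0,\qquad x_{\alpha j}=x_\alpha+\frac{j\rho_\alpha}{2B}e_1,
$$
and $I_\alpha=\{|x-x_\alpha|\le\rho_\alpha\}$. Since $\rho_{\alpha j}\le\rho_\alpha/D$, the cubes $I_{\alpha j}$ lie in $\frac34I_\alpha$, at mutual distance at least $\rho_\alpha/(4B)$. Let $J_1,\dots,J_L$ be the cubes $I_\alpha$ with $k(\alpha)=d$, in order. Their dilates $LJ_k$ have disjoint interiors, so $\sum_kM\chi_{J_k}\lesssim1+L\cdot L^{-n}\lesssim1$.

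Let $\sigma=\max_\alpha\sigma_\alpha$, where $\sigma_\emptyset=1$ and, for $\alpha\neq\emptyset$,
$$
\sigma_\alpha(x)=2^{-k(\alpha)}\max\{|x-x_\alpha|,\rho_\alpha\}^{-n}\chi_{I_{\hat\alpha}}(x).
$$
Thus $\sigma_\alpha\le t_\alpha$, with equality on $I_\alpha$. We claim that
\begin{equation}\label{weakA1}
t\,M\chi_{\{\sigma>t\}}(x)\lesssim\sigma(x),\qquad t>0,\ x\in\R^n .
\end{equation}
We may assume that $\sigma(x)<t$. Let $\gamma$ be the last word with $t_\gamma\le t$, and let $\gamma_0=\emptyset,\gamma_1,\dots,\gamma$ be its initial segments. Let $\mathcal A$ be the set of children $\alpha$ of these segments with $t_\alpha>t$.

If $\sigma(y)>t$ and $\alpha$ is a shortest word with $\sigma_\alpha(y)>t$, then $t_{\hat\alpha}\le t<t_\alpha$. So $\iota(\hat\alpha)\le\iota(\gamma)<\iota(\alpha)$, which forces $\alpha\in\mathcal A$. Hence $\{\sigma>t\}$ is covered by the cubes $\{|y-x_\alpha|^n<2^{-k(\alpha)}/t\}$, $\alpha\in\mathcal A$, and
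$$
t\,M\chi_{\{\sigma>t\}}(x)\lesssim\sum_{\alpha\in\mathcal A}2^{-k(\alpha)}|x-x_\alpha|^{-n}.
$$
If $x\notin I$, this sum is $\lesssim1$. Otherwise, let $j$ be the largest index with $x\in I_{\gamma_j}$. Note that $x\notin I_\alpha$ for $\alpha\in\mathcal A$. Consider the children in $\mathcal A$ of each $\gamma_l$.
\begin{itemize}
\item If $l<j$, then $|x-x_\alpha|\ge\rho_{\gamma_l}/(4B)$. These terms add up to $\lesssim\sum_{l<j}t_{\gamma_l}\le t_{\gamma_j}\le\sigma(x)$.
\item If $l=j$, there are at most $B$ terms, each equal to $\sigma_\alpha(x)\le\sigma(x)$.
\item If $l>j$, then $x_\alpha\in\frac34I_{\gamma_{j+1}}$, so $|x-x_\alpha|\ge\frac14|x-x_{\gamma_{j+1}}|$. These terms add up to $\lesssim2^{-j}|x-x_{\gamma_{j+1}}|^{-n}\lesssim\sigma_{\gamma_{j+1}}(x)\le\sigma(x)$.
\end{itemize}
This proves \eqref{weakA1}.

Take $w=\sigma^{1-b}$. Given $G\subseteq Q$, \eqref{weakA1} shows that $\sigma\lesssim(|Q|/|G|)\inf_Q\sigma$ on half of $G$. Hence
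$$
w(G)\gtrsim\Big(\frac{|G|}{|Q|}\Big)^b|Q|\,(\inf_Q\sigma)^{1-b}\ge\Big(\frac{|G|}{|Q|}\Big)^bw(Q).
$$
Finally, $\sigma\le4^n$ on $I\setminus\frac34I$, and $\sigma\ge2^{-d}/|J_k|$ on $J_k$. So $w(J_k)\le2^{d(b-1)}|J_k|^b\le L^\delta|J_k|^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Consider the multi-sub-linear operators
$$
T_1(\vec f)=\prod_{j=1}^mM(|f_j|^{r_j})^{1/r_j},\qquad T_2(\vec f)=\chi_I\prod_{j=1}^m\int_If_j(y)|y|^{-n/r_j'}\,dy .
$$
On characteristic functions, both are $\lesssim\prod_j(M\chi_{G_j})^{1/r_j}$. By H\"older's inequality for weak Lebesgue spaces, they satisfy the hypothesis of Theorem~\ref{mainop} with $p_j=r_j$ and $\ell=m$. That theorem then gives \eqref{hyp} for all simple functions and all $v_j\in\AR{a_j}$, with $L^{p_j}(v_j)$ in place of $L^{p_j,1}(v_j)$ if $a_j>1$ and $v_j\in A_{a_j}$.

\emph{Part (iii).} Test $T_1$ with $f_i=\chi_G$, $G\subseteq Q$, and $f_j=\chi_Q$ for $j\ne i$. By (F3), we get $|G|/|Q|\lesssim(w_i(G)/w_i(Q))^{r_i/q_i}$. There are sets $G$ with $w_i(G)/w_i(Q)\le|G|/|Q|$ and $|G|/|Q|$ arbitrarily small. Hence $q_i\ge r_i$, and $w_i\in\AR{q_i/r_i}$.

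\emph{Part (i).} Take $f_j=\chi_I$ and $w_j=1$ for $j\ne i$. To see that $s_i\le1$ is necessary in both theorems, let
$$
f_i=\sum_{k=0}^{L-1}2^{kn/r_i}\chi_{2^{-k}I\setminus2^{-k-1}I},\qquad w_i=\big(2^{Ln}M\chi_{2^{-L}I}\big)^{1-b_i}\in\widehat A_{b_i}.
$$
On the support of $f_i$ we have $w_i\eqsim|x|^{n(b_i-1)}$. So $\|f_i\|_{L^{q_i,s_i}(w_i)}\eqsim L^{1/s_i}$, while $\|T_2(\vec f)\|_{L^{q,\infty}(\nu_{\vec w})}\gtrsim L$.

For the remaining bounds, take the cubes of Lemma~\ref{tree} with $b=b_i$, and put
$$
f_i=\sum_k|J_k|^{-1/r_i}\chi_{J_k},\qquad g=L^{1+1/r_i-1/p_i}\chi_I .
$$
The values of $f_i$ are lacunary, so its Lorentz quasi-norms are comparable to the corresponding sequence norms over the $J_k$. We check \eqref{hyp} for every $v_i=v\in\widehat A_{a_i,\infty}$, the other weights being arbitrary. Since $\nu_{\vec v}(I)^{1/p}\le\prod_jv_j(I)^{1/p_j}$, it suffices to prove that
\begin{equation}\label{lower}
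\|f_i\|_{L^{p_i,1}(v)}\gtrsim L^{1+1/r_i-1/p_i}\,v(I)^{1/p_i}.
\end{equation}

Write $v$ as in \eqref{hat}, normalized so that $\mu_I(h_j)=1$ for all $j$. Then $v(I)\lesssim\essinf_Iu_0$. Put $h=\sum_j|h_j|$ and $\omega_k=|J_k|\mu_{J_k}(h)$. By (F5), $Mh\lesssim\mu_{J_k}(h)$ on half of $J_k$, so
$$
v(J_k)\gtrsim v(I)\,|J_k|^{a_i}\omega_k^{1-a_i}.
$$
A cube containing $J_k$ either lies in $3I$, or has a triple that contains $I$. Therefore $\omega_k\lesssim\int_{3I}h\,M\chi_{J_k}+N|J_k|$, and $\sum_k\omega_k\lesssim N$. By convexity, $\sum_k\omega_k^{1/p_i-1/r_i}\gtrsim L^{1+1/r_i-1/p_i}$, which gives \eqref{lower}.

In case (a), let $w_i$ be the weight of Lemma~\ref{tree}. Then $\nu_{\vec w}(I)\gtrsim1$ and $\|f_i\|_{L^{q_i,s_i}(w_i)}\lesssim L^{1/s_i+\delta/q_i}$. Since $\delta$ is arbitrary, \eqref{concl} forces $\frac1{s_i}\ge1+\frac1{r_i}-\frac1{p_i}$.

In case (b), let $w_i=(M\eta)^{1-b_i}$, where $\eta=\sum_k\chi_{J_k}/(L|J_k|)$. Since $\int\eta=1$, we have $w_i\gtrsim1$ on half of $I$. Also $w_i(J_k)\le L^{b_i-1}|J_k|^{b_i}$, so $\|f_i\|_{L^{q_i,s_i}(w_i)}\lesssim L^{1/s_i+1/r_i-1/q_i}$. Now \eqref{concl} forces $\frac1{s_i}\ge1+\frac1{q_i}-\frac1{p_i}$.

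\emph{Part (ii).} Say that index $1$ is in case (a) or (b), and index $2$ is in case (c). Fix a small $\varepsilon>0$, and put $\Lambda=2^{1/(\varepsilon r_1)}$. For $1\le k\le L$, let $F_k$ be the cube of side $1$ centered at $\Lambda^{L+1-k}e_1$, and let $Z_k$ be the concentric cube of measure $2^{-k}$. Set
$$
z=(|x|/\Lambda^{L+1})^{-\varepsilon},\qquad h=1+\sum_k2^k\chi_{Z_k},\qquad w_1=z^{q_1}(Mh)^{1-b_1},\qquad w_2=z^{-q_2},
$$
and $w_j=1$ for $j\ge3$. Then $w_1\in\widehat A_{b_1}$ and $w_2\in A_{b_2}$ uniformly in $L$. On $F_k$ we have $z\eqsim2^{k/r_1}$, so $w_1(Z_k)\lesssim1$. By (F5), $Mh\lesssim1$ on half of $F_k$, so $\nu_{\vec w}(F_k)\gtrsim1$.

Take $f_1=\sum_k\chi_{Z_k}$, $f_2=\sum_k2^{k/r_1}\chi_{F_k}$, and $f_j=\sum_k\chi_{F_k}$ for $j\ge3$. Then $T_1(\vec f)\ge1$ on every $F_k$, and \eqref{concl} gives $L^{1/q}\lesssim L^{1/q-1/q_2+1/s_2}$. Hence $s_2\le q_2$.
\end{proof}

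\end{document}
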